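\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SL}{\mathrm{SL}}

\title[The optimal Lipschitz constant for actions on $\ell^1$]{The optimal Lipschitz constant for actions of acylindrically hyperbolic groups on $\ell^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
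Dru\c{t}u and Mackay proved that every acylindrically hyperbolic group has an affine uniformly $(2+\epsilon)$-Lipschitz action on $\ell^1$ with unbounded orbits. We show that the $2$ cannot be lowered and that the $\epsilon$ cannot be removed: there is a $2$-generated acylindrically hyperbolic group all of whose affine uniformly $2$-Lipschitz actions on $L^1$ spaces have bounded orbits. We also give a spectral criterion for fixed points of actions on $L^1$ with Lipschitz constant below $2$. It applies to random groups, and shows that $2$ is the threshold for the class of hyperbolic groups as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every affine isometric action of a group with Kazhdan's Property (T) on an $L^1$ space fixes a point \cite{BGM}. Dru\c{t}u and Mackay discovered that this rigidity can disappear once the linear part of the action is only required to be uniformly bounded. In this paper we determine, for the class of groups in their theorem, the exact value of the bound at which it disappears.

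Throughout, groups are countable, and an \emph{$L^1$ space} is the real space $L^1(\Omega)$ of an arbitrary measure space. An \emph{$L$-Lipschitz action} is an affine action $g\cdot v=\pi(g)v+g\cdot 0$ with $\|\pi(g)\|\leq L$ for all $g$.

\begin{theorem}[Dru\c{t}u--Mackay {\cite[Theorem 1.2]{DM}}]\label{thm:DM}
For every $\epsilon>0$, every acylindrically hyperbolic group has a $(2+\epsilon)$-Lipschitz action on $\ell^1$ with unbounded orbits.
\end{theorem}

The only lower bound given in \cite{DM} is that a Property (T) group $G$ needs a constant larger than $1+\epsilon(G)$, for a non-explicit $\epsilon(G)>0$.

Later work has enlarged the supply of actions on $\ell^1$, without improving the constant. Gartland \cite{Gar} found proper actions of all hyperbolic groups, Vergara \cite{Ver} treated groups acting on quasi-trees, and Gartland--Vergara--Zheng \cite{GVZ} found proper actions of all finitely generated groups with Property~A.

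\subsection{Bounded and unbounded orbits}

Our main result is that the range of constants in Theorem~\ref{thm:DM} is exactly the right one.

\begin{theorem}\label{thm:main}
There is a $2$-generated acylindrically hyperbolic group $Q$ such that, on every $L^1$ space:
\begin{enumerate}
\item every $2$-Lipschitz action of $Q$ has bounded orbits;
\item every $L$-Lipschitz action of $Q$ with $L<2$ has a fixed point.
\end{enumerate}
\end{theorem}

Thus $Q$ has an $L$-Lipschitz action on $\ell^1$ with unbounded orbits if and only if $L>2$. It has one without fixed points if and only if $L\geq 2$, see Example~\ref{ex:two}.

Properties (1) and (2) pass to quotients. By Minasyan--Osin \cite[Theorem 1.1]{MO}, any countable family of acylindrically hyperbolic groups has a common acylindrically hyperbolic quotient. So such examples are plentiful.

\begin{corollary}
Every acylindrically hyperbolic group has an acylindrically hyperbolic quotient satisfying (1) and (2).
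\end{corollary}

\subsection{Hyperbolic groups}

Below the constant $2$ we have a local criterion in the style of \.Zuk \cite{Zuk}. Consider a finite presentation $\langle S\mid \cR\rangle$ whose relators have length three. Its \emph{link} is the multigraph on $S^{\pm1}$ with edges $\{x^{-1},y\}$, $\{y^{-1},z\}$, $\{z^{-1},x\}$ for each relator $xyz$.

\begin{theorem}\label{thm:zuk}
Let $N\geq 2$ be an integer. Suppose that the link is connected, and that all eigenvalues of its random walk operator other than $1$ have modulus at most $N^{-N}$. Then every $L$-Lipschitz action of $\langle S\mid\cR\rangle$ on an $L^1$ space with $L<2-18/N$ has a fixed point.
\end{theorem}

The closest earlier criteria are those of Dru\c{t}u--Mackay \cite{DM19} for $L^p$ with $p>1$, and of de Laat--de la Salle \cite{dLdlS} for uniformly curved spaces. Both concern superreflexive spaces.

\begin{corollary}\label{cor:random}
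For every $d\in(\frac13,\frac12)$ there is $C>0$ such that the following holds with probability tending to $1$ as $m\to\infty$. A random group with $m$ generators in the triangular model at density $d$ is non-elementary hyperbolic, and all its $L$-Lipschitz actions on $L^1$ spaces with
\[ L\leq 2-C\,\frac{\log\log m}{\log m} \]
have fixed points.
\end{corollary}

For the matching upper bound, we note that residual finiteness can be dropped from \cite[Theorem 1.6]{DM} at no cost in the constant. Without control on the constant this is Gartland's result. Our proof simply inserts Mineyev's bicombing \cite{Min} into the construction of \cite{DM}.

\begin{proposition}\label{prop:hyp}
For every $\epsilon>0$, every hyperbolic group has a $(2+\epsilon)$-Lipschitz action on $\ell^1$ whose orbit maps are quasi-isometric embeddings.
\end{proposition}

\subsection{Methods and remarks}

Fixed points are found by repeatedly replacing a point with an average of its translates, as in \cite{Opp,dLdlS}. In $L^1$ we use a truncated average. Following an idea of Kadec--Pe\l czy\'nski \cite{KP}, we split a random displacement into a part dominated by a fixed function and a part made of rare peaks. This is a finitary counterpart of the splitting of the bidual used in \cite{BGM}. Expansion averages out the first part. The peaks are almost disjoint from everything else, so their mass can be subtracted from the Lipschitz estimate, and the contraction factor is about $L-1$.

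When $L=2$ there is no contraction. Instead, the iteration reaches a point whose displacements consist almost entirely of peaks. The Lipschitz inequalities are then almost equalities, and this forces a certain averaged distance to the origin to be almost constant along the orbit. We remove the error by using a sequence of better and better expanding configurations, all contained in a bounded part of the orbit. The group $Q$ is built to contain such a sequence.

We do not know whether the group in Theorem~\ref{thm:main} can be taken finitely presented, or hyperbolic. More generally, our methods do not settle the following.

\begin{question}
Does every group with Property (T) satisfy (1) and (2)?
\end{question}

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} contains two examples and two estimates in $L^1$. Theorem~\ref{thm:zuk} is proved in Section~\ref{sec:fixed}, and a criterion for bounded orbits at the constant $2$ in Section~\ref{sec:endpoint}. In Section~\ref{sec:construction} we build a group to which this criterion applies, and in Section~\ref{sec:acyl} we deduce Theorem~\ref{thm:main}. Hyperbolic groups are treated in Section~\ref{sec:hyp}.

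\section{Examples and preliminary remarks}\label{sec:prelim}

\subsection{Two examples}
Both examples come from \cite{DM}. The first shows that bounded orbits cannot be replaced by fixed points in Theorem~\ref{thm:main}(1).

\begin{example}\label{ex:two}
An infinite group $G$ acts by translation, without fixed points, on $\{f\in\ell^1(G):\sum f=1\}$. Forgetting the coordinate at the identity identifies this hyperplane with $\ell^1(G\setminus\{1\})$, and the resulting action is $2$-Lipschitz.
\end{example}

The second shows that no argument which also applies to subspaces of $L^1$ can prove our results.

\begin{example}
Let $\ell^1_0\subset\ell^1$ consist of the sequences with sum zero. The proof of Theorem~\ref{thm:DM} gives every acylindrically hyperbolic group a $(1+\epsilon)$-Lipschitz action with unbounded orbits on $\ell^1_0\oplus\ell^1_0$, a subspace of $\ell^1$ of codimension two.
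\end{example}

\subsection{Truncation and correlation}
Absolute values, maxima and minima (written $\wedge$) of elements of $L^1$ are taken pointwise. We will often use that
\begin{equation}\label{eq:disjoint}
\|f+f'\|\geq\|f\|+\|f'\|-2\big\||f|\wedge w\big\|\qquad\text{whenever }|f'|\leq w.
\end{equation}
The following classical fact is one place where we need the whole of $L^1$.

\begin{lemma}\label{lem:regular}
If $T$ is a bounded operator on $L^1$ and $f_1,\dots,f_m\in L^1$, then
$\|\max_i|Tf_i|\,\|\leq\|T\|\,\|\max_i|f_i|\,\|$.
\end{lemma}
\begin{proof}
By density we may take $f_i=\sum_j c_{ij}1_{\Omega_j}$, for finitely many disjoint sets $\Omega_j$ of finite measure. Then $\max_i|Tf_i|\leq\sum_j(\max_i|c_{ij}|)\,|T1_{\Omega_j}|$, and we integrate.
\end{proof}

All our random variables take finitely many values. The \emph{maximal correlation} $\rho(s,t)$ of two of them is the supremum of $\E[f(s)f'(t)]$ over real functions for which $f(s)$ and $f'(t)$ have mean zero and variance at most $1$. Equivalently, it is the least $\lambda$ such that, for all $f$,
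\begin{equation}\label{eq:cond}
\big\|\E[f(s)\mid t]-\E f(s)\big\|_2\leq\lambda\|f(s)\|_2 .
\end{equation}

Given $f,c\in L^1$ with $c\geq0$, the \emph{truncation of $f$ at $c$} is $\max(-c,f\wedge c)$. For a random vector $V\in L^1$ and $K\geq1$, let $V^{\leq K}$ be the truncation of $V$ at the function $K\,\E|V|$, and let $V^{>K}=V-V^{\leq K}$. Then $|V|=|V^{\leq K}|+|V^{>K}|$, and $|V^{>K}|$ is non-increasing in $K$. By Markov's inequality, at each point of $\Omega$ the probability that $V^{>K}\neq0$ is at most $1/K$.

\begin{lemma}\label{lem:overlap}
Suppose $\rho(s,t)\leq\lambda$. Let $V\in L^1$ be a function of $s$, and let $w\in L^1$ be a non-negative function of $t$. Then
\[
\E\big\||V^{>K}|\wedge w\big\|\leq\frac{\E\|w\|}{K}+\frac\lambda2\big(\E\|V\|+\E\|w\|\big).
\]
\end{lemma}
\begin{proof}
Fix $\omega\in\Omega$ and $\tau>0$. Let $p$ and $q$ be the probabilities of the events $|V^{>K}(\omega)|>\tau$ and $w(\omega)>\tau$. As $p\leq1/K$, the probability that both occur is at most
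\[ pq+\lambda\sqrt{pq}\leq q/K+\lambda(p+q)/2. \]
Integrate over $\tau$ and $\omega$.
\end{proof}

\section{Truncated averages and fixed points}\label{sec:fixed}

\begin{definition}
A finitely supported symmetric probability measure $\nu$ on a group $G$ is \emph{$\lambda$-triangular} if there are random elements $s_1,s_2,s_3$, each of law $\nu$, with $s_1s_2s_3=1$ and $\rho(s_i,s_j)\leq\lambda$ for $i\neq j$.
\end{definition}

Given such a measure and an action of $G$, the \emph{energy} of a point $v$ is $\cE(v)=\E\|s\cdot v-v\|$, where $s$ has law $\nu$. The next statement is our main analytic tool.

\begin{proposition}\label{prop:step}
Let $N\geq2$ be an integer, let $\lambda=N^{-N}$, and let $\nu$ be $\lambda$-triangular. Consider an $L$-Lipschitz action of $G$ on an $L^1$ space, with $1\leq L\leq 2$. For every point $v$ there are a point $v'$ and a number $d\in[0,\cE(v)]$ such that:
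\begin{enumerate}
\item[(a)] $\|v'-v\|\leq d$;
\item[(b)] $\cE(v')\leq(L-1)(\cE(v)-d)+18\,\cE(v)/N$;
\item[(c)] if $s$ has law $\nu$, if $\rho(s,t)\leq\lambda$, and if $w\in L^1$ is a non-negative function of $t$, then
\[ \E\big\||s\cdot v-v|\wedge w\big\|\leq d+\frac2N\big(\cE(v)+\E\|w\|\big). \]
\end{enumerate}
\end{proposition}

\begin{proof}
\textsc{Step 1.} \emph{The level of truncation.}
Write $\cE=\cE(v)$ and $D_s=s\cdot v-v$. Put $a=\E|D_s|$, so that $\|a\|=\cE$. The function $r(K)=\E\|D_s^{>K}\|$ is non-increasing with values in $[0,\cE]$. Hence there is $K\in\{1,N,\dots,N^{N-1}\}$ with
\begin{equation}\label{eq:gap}
r(K)-r(NK)\leq\cE/N.
\end{equation}
Note that $\lambda K\leq1/N$. Set
\[ Y_s=D_s^{\leq K},\quad Z_s=D_s^{>K},\quad c=\E Y_s,\quad v'=v+c,\quad d=\E\|Y_s\|=\cE-r(K). \]
Then (a) is clear. For (c), we have
\[ |D_s|\wedge w\leq|D_s^{\leq NK}|+|D_s^{>NK}|\wedge w. \]
The first term has expected norm at most $d+\cE/N$ by \eqref{eq:gap}. The second has expected norm at most $(\cE+2\E\|w\|)/N$ by Lemma~\ref{lem:overlap}.

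\smallskip
\textsc{Step 2.} \emph{Subtracting the peaks.}
Take $s_1,s_2,s_3$ as in the definition, and put $t=s_1$, $s'=s_2$ and $s=ts'=s_3^{-1}$. All three have law $\nu$, and $\rho(s,t),\rho(s',t)\leq\lambda$. The cocycle identity $D_s=D_t+\pi(t)D_{s'}$ can be written
\begin{equation}\label{eq:W}
\pi(t)Z_{s'}=Z_s+W,\qquad\text{where }W=Y_s-\pi(t)Y_{s'}-D_t.
\end{equation}
The vector $|W|$ is dominated by the following function of $t$ alone:
\[ w=|D_t|+Ka+\max_{x\in\operatorname{supp}\nu}|\pi(t)Y_x|. \]
By Lemma~\ref{lem:regular}, $\E\|w\|\leq(1+K+2K)\cE\leq4K\cE$. So \eqref{eq:gap} and Lemma~\ref{lem:overlap} give
\[
\E\big\||Z_s|\wedge w\big\|\leq\frac{\cE}{N}+\E\big\||D_s^{>NK}|\wedge w\big\|
\leq\frac{\cE}{N}+\frac{4\cE}{N}+\frac{5\lambda K\cE}{2}\leq\frac{15\cE}{2N}.
\]
Taking expected norms in \eqref{eq:W} and using \eqref{eq:disjoint}, we find
\begin{equation}\label{eq:upperW}
L\,r(K)\geq r(K)+\E\|W\|-15\cE/N.
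\end{equation}

\smallskip
\textsc{Step 3.} \emph{Averaging the dominated part.}
Apply \eqref{eq:cond} at each point of $\Omega$. Since $|Y_s|\leq Ka$, this yields
\[ \E\big\|\E[Y_s\mid t]-c\big\|\leq\lambda K\cE\leq\cE/N, \]
and the same holds with $s'$ in place of $s$. As $c-\pi(t)c-D_t=v'-t\cdot v'$, it follows that
\[ \E\|W\|\geq\E\big\|\E[W\mid t]\big\|\geq\cE(v')-3\cE/N. \]
Together with \eqref{eq:upperW}, this proves (b).
\end{proof}

\begin{corollary}\label{cor:fixed}
Suppose $\nu$ is $N^{-N}$-triangular and $L<2-18/N$. In every $L$-Lipschitz action of $G$ on an $L^1$ space, the support of $\nu$ has a common fixed point.
\end{corollary}
\begin{proof}
We may assume $L\geq1$. Let $\kappa=L-1+18/N<1$, and define $v_0=0$ and $v_{j+1}=v_j'$. Then $\|v_{j+1}-v_j\|\leq\cE(v_j)\leq\kappa^j\cE(0)$. So the sequence converges to a point of zero energy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zuk}]
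Choose uniformly at random a relator, a cyclic rotation of it, and whether to invert it. Call the resulting word $s_1s_2s_3$. The three letters have the same symmetric law, with support $S^{\pm1}$. Each pair $(s_i^{-1},s_{i+1})$, with indices modulo $3$, is a uniformly random oriented edge of the link. Hence $\rho(s_i,s_{i+1})\leq N^{-N}$, and Corollary~\ref{cor:fixed} applies.
\end{proof}

\section{Bounded orbits at the critical constant}\label{sec:endpoint}

Let $\Sigma$ be a non-empty finite symmetric subset of a group $G$.

\begin{definition}\label{def:mixing}
A finitely supported probability measure $\mu$ on $G$ is \emph{$\lambda$-mixing for $\Sigma$} if there is a $\lambda$-triangular measure $\nu$ with the following property. For $u,u'$ independent of law $\mu$, and for each $z\in\Sigma$, the element $u^{-1}zu'$ has law $\nu$ and $\rho(u^{-1}zu',u)\leq\lambda$.
\end{definition}

\begin{theorem}\label{thm:endpoint}
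Consider a $2$-Lipschitz action of $G$ on an $L^1$ space. Suppose there is $C_0>0$ such that, for every $\lambda>0$, some measure $\mu$ that is $\lambda$-mixing for $\Sigma$ satisfies $\int\|u\cdot0\|\,d\mu(u)\leq C_0$. Then $H=\langle\Sigma\rangle$ has bounded orbits.
\end{theorem}

\begin{proof}
Enlarge $C_0$ so that $\|z\cdot0\|\leq C_0$ for $z\in\Sigma$, and let $C=6(1+18e^{18})C_0$. Fix $N\geq2$, and take $\mu$ and $\nu$ for $\lambda=N^{-N}$. Below, $u$ and $u'$ are independent of law $\mu$.

\smallskip
\textsc{Step 1.} \emph{A point where the iteration stalls.}
By the cocycle identity, $\cE(0)=\E\|u^{-1}zu'\cdot0\|\leq6C_0$. Starting at $v_0=0$, apply Proposition~\ref{prop:step} repeatedly to get points $v_j$ and numbers $d_j$ with
\[ \|v_{j+1}-v_j\|\leq d_j,\qquad\cE(v_{j+1})+d_j\leq(1+18/N)\,\cE(v_j). \]
Thus $\cE(v_j)\leq e^{18}\cE(0)$ for $j\leq N$, and summing gives $\sum_{j<N}d_j\leq C$. Choose $j<N$ with $d_j\leq C/N$, and put $v=v_j$ and $r=\cE(v)$. Then $\|v\|\leq C$ and $r\leq C$.

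Combining Proposition~\ref{prop:step}(c) with \eqref{eq:disjoint} gives the following. Suppose that $s$ has law $\nu$, that $\rho(s,t)\leq\lambda$, and that $W$ is a random vector with $|W|\leq w$, where $w$ is a function of $t$. Then
\begin{equation}\label{eq:additive}
\E\|s\cdot v-v+W\|\geq r+\E\|W\|-\frac{6C+4\E\|w\|}{N}.
\end{equation}

We shall show that $f(g)=\E\|gu\cdot v\|$ varies slowly on $H$. Fix $g\in H$ and $z\in\Sigma$, and put
\[ k=gu,\quad l=gzu',\quad s=k^{-1}l,\quad A=k\cdot v,\quad B=l\cdot v,\quad F=f(g)+f(gz). \]
For $h\in G$ write $\|x\|_h=\|\pi(h)^{-1}x\|$. Then $\|x\|_h\leq2\|x\|_{h'}$ for all $h,h'\in G$. The vectors $A$ and $B$ are independent, and
\[ \pi(k)^{-1}(B-A)=s\cdot v-v,\qquad\pi(l)^{-1}(A-B)=s^{-1}\cdot v-v. \]
In particular $\E\|A-B\|\leq2r$.

Let $K=\sqrt N$. Let $A',B'$ be the truncations of $A,B$ at the same function $K(\E|A|+\E|B|)$, which has norm $KF$. Put $A''=A-A'$ and $B''=B-B'$.

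\smallskip
\textsc{Step 2.} \emph{The peaks of $A$ have mass almost at least $r$.}
Set
\[ \alpha=\E\|A''\|_k,\qquad\beta=\E\|B-A'\|_l,\qquad\eta=\frac{6C+16KF}{N}. \]
The vector $W=\pi(k)^{-1}A''$ is a function of $u$, with expected norm at most $2F$. Since $\rho(s,u)\leq\lambda$, inequality \eqref{eq:additive} with $w=|W|$ gives
\begin{equation}\label{eq:first}
2\beta\geq\E\|B-A'\|_k\geq r+\alpha-\eta.
\end{equation}
Next take $W=\pi(l)^{-1}(B-A')$. It is dominated by
\[ w=|\pi(l)^{-1}B|+\max_x|\pi(l)^{-1}x|, \]
where $x$ ranges over the values of $A'$. This is a function of $u'$, and $\E\|w\|\leq4KF$ by Lemma~\ref{lem:regular}. Definition~\ref{def:mixing} for $z^{-1}$ gives $\rho(s^{-1},u')\leq\lambda$. So \eqref{eq:additive}, applied to $s^{-1}$, gives
\begin{equation}\label{eq:second}
2\alpha\geq\E\|A''\|_l\geq r+\beta-\eta.
\end{equation}
From \eqref{eq:first} and \eqref{eq:second} we get $4\beta\geq3(r-\eta)+\beta$, that is, $\beta\geq r-\eta$. Returning to \eqref{eq:second},
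\begin{equation}\label{eq:peaks}
\E\|A''\|\geq\tfrac12\,\E\|A''\|_l\geq r-\eta.
\end{equation}

\smallskip
\textsc{Step 3.} \emph{Comparison of $f(gz)$ and $f(g)$.}
Both the truncation of a real number and the remainder are non-decreasing functions of that number. Hence $|A-B|=|A'-B'|+|A''-B''|$. At each point of $\Omega$, the variables $A''$ and $B''$ are independent, and each vanishes with probability at least $1-1/K$. Therefore
\[ \E|A''-B''|\geq(1-1/K)\big(\E|A''|+\E|B''|\big), \]
and so
\[ 2r\geq\E\|A-B\|\geq\E\|A'-B'\|+\E\|A''\|+\E\|B''\|-F/K. \]
Using this, the equality $f(g)=\E\|A'\|+\E\|A''\|$, and \eqref{eq:peaks}, we obtain
\begin{align*}
f(gz)&\leq\E\|A'\|+\E\|A'-B'\|+\E\|B''\|\\
&\leq f(g)+2\big(r-\E\|A''\|\big)+F/K\\
&\leq f(g)+2\eta+F/K\ \leq\ f(g)+33(C+F)/\sqrt N.
\end{align*}
Now $F\leq2f(g)+2r\leq2f(g)+2C$, whence
\begin{equation}\label{eq:slow}
f(gz)+C\leq\big(1+99/\sqrt N\big)\big(f(g)+C\big).
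\end{equation}

\smallskip
\textsc{Step 4.} \emph{Conclusion.}
We have $f(1)\leq C_0+2\|v\|\leq3C$. Moreover $gu\cdot v=g\cdot0+\pi(g)(u\cdot v)$, so $\|g\cdot0\|\leq f(g)+2f(1)$. If $g\in H$ has length $n$ with respect to $\Sigma$, then \eqref{eq:slow} gives
\[ \|g\cdot0\|\leq4C\big(1+99/\sqrt N\big)^n+5C. \]
Neither the left hand side nor $C$ depends on $N$. Letting $N\to\infty$, we get $\|g\cdot0\|\leq9C$ for all $g\in H$.
\end{proof}

\section{Construction}\label{sec:construction}

We now build a group containing $\lambda$-mixing measures for every $\lambda>0$. Finite groups provide the mixing, and a further group keeps the supports of the measures bounded.

\subsection{Expanding lists in finite groups}
A list $g_1,\dots,g_n$ in a finite group $M$ is \emph{$\lambda$-expanding} if $\frac1n\sum_i g_i$ has norm at most $\lambda$ on the orthogonal complement of the constants in the regular representation. It does not matter whether the left or the right regular representation is used.

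Let $\Sigma=\{x_1^{\pm1},x_2^{\pm1}\}$, for now a set of four symbols. For a prime $p$, put
\[ M_p=\SL_2(\F_p),\qquad n_p=\lceil(\log p)^2\rceil,\qquad\lambda_p=(\log p)^{-1/4}. \]
The next lemma combines standard facts on the expansion \cite{AR} and the girth \cite{GHSSV} of random Cayley graphs.

\begin{lemma}\label{lem:labels}
Fix an integer $R$. For every large enough prime $p$ there are elements $\phi_{zjk},\theta_{ij}\in M_p$, called \emph{labels} and indexed by $z\in\Sigma$, $1\leq j,k\leq n_p$ and $1\leq i\leq3$, such that:
\begin{enumerate}
\item each list $(\phi_{zjk})_k$ and each list $(\theta_{ij})_j$ is $\lambda_p$-expanding;
\item no non-empty reduced word of length at most $R$ in the labels is trivial in $M_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the labels independently and uniformly. The matrix Hoeffding inequality \cite[Theorem 1.3]{Tro}, applied to self-adjoint dilations, shows that the average of $n$ independent mean-zero orthogonal $m\times m$ matrices has norm greater than $\lambda$ with probability at most $2me^{-n\lambda^2/8}$. So (1) fails with probability at most
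\[ (4n_p+3)\cdot2p^3\exp\big(-(\log p)^{3/2}/8\big), \]
which tends to $0$.

Up to renaming the variables, (2) involves finitely many words, each in at most $R$ variables. Since $\SL_2(\Z)$ contains free groups of every finite rank, for large $p$ each of these words is trivial only on a proper subvariety, of bounded degree, of the irreducible variety $\SL_2^R$ over $\F_p$. It is therefore trivial with probability $O_R(1/p)$. There are $O_R((\log p)^{4R})$ words in all, so (2) also fails with probability tending to $0$.
\end{proof}

\subsection{Making a subgroup bounded}
We use Gromov's observation \cite{Gro} that an expander in a group forces many elements to have small displacement.

\begin{lemma}\label{lem:overgroup}
Every countable group $\Lambda$ embeds in a finitely generated group $P$ such that, for every $L$ and every $L$-Lipschitz action of $P$ on an $L^1$ space, the set $\Lambda\cdot0$ is bounded.
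\end{lemma}
\begin{proof}
By Osajda \cite{Osa}, there is a finitely generated group $\Gamma$ whose Cayley graph contains an isometrically embedded sequence of bounded degree expanders $\Theta_i$, with $|\Theta_i|\to\infty$. Define $B_0=\{1\}$ and
\[ B_i=\{x^{-1}y:x,y\in\Theta_i\}\setminus(B_0\cup\dots\cup B_{i-1}), \]
passing to a subsequence as we go so that $|\Theta_i|\geq2|B_0\cup\dots\cup B_{i-1}|$. The sets $B_i$ are disjoint, and $x^{-1}y\in B_i$ for at least half of the pairs $(x,y)\in\Theta_i^2$.

In an $L$-Lipschitz action of $\Gamma$ on $L^1$, the orbit map is Lipschitz. By the $L^1$ Poincar\'e inequality for expanders, the average of $\|x\cdot0-y\cdot0\|$ over $\Theta_i^2$ is bounded independently of $i$. As $\|x^{-1}y\cdot0\|\leq L\|x\cdot0-y\cdot0\|$, it follows that
\begin{equation}\label{eq:minB}
\sup_i\min_{b\in B_i}\|b\cdot0\|<\infty.
\end{equation}

Enumerate $\Lambda\setminus\{1\}$ as $g_1,g_2,\dots$. Let $P$ be the quotient of the free product $\Lambda*\Gamma*\langle t_0\rangle*\dots*\langle t_{20}\rangle$ by the relators
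\[ g_i^{-1}\,t_0\,b\,t_1\,b\cdots b\,t_{20}\qquad(i\geq1,\ b\in B_i). \]
Each relator has $42$ syllables. Any four cyclically consecutive syllables of a relator or its inverse include some $t_j^{\pm1}$ and some $b^{\pm1}$. These determine the relator, the position in it and the direction. So a piece has at most three interior syllables, hence length at most $5$, and the condition $C'(1/6)$ over the free product holds. By \cite[Corollary V.9.4]{LS} the factors embed in $P$.

The group $P$ is generated by $\Gamma$ and the $t_j$. By \eqref{eq:minB}, in any $L$-Lipschitz action of $P$ on $L^1$ each $g_i$ is a product of $41$ elements that move $0$ by an amount bounded independently of $i$. Hence $\Lambda\cdot0$ is bounded.
\end{proof}

\subsection{The group}\label{ssec:group}
Fix three triangles in the hyperbolic plane:
\begin{itemize}
\item $\Delta_1$ has angles $\pi/2$, $\pi/4$, $\pi/8$;
\item $\Delta_2$ is isosceles with apex angle $3\pi/4$, and its legs are as long as the hypotenuse of $\Delta_1$;
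\item $\Delta_3$ is equilateral, and its sides are as long as the base of $\Delta_2$.
\end{itemize}
Choose $R$ so that all their angles are at least $2\pi/R$. From now on, $p$ ranges over the primes for which Lemma~\ref{lem:labels} holds with this $R$, and we fix labels for each such $p$.

Let $\Lambda$ be the free product of all the $M_p$ and a group $\langle\iota\rangle$ of order two. Let $P\geq\Lambda$ be given by Lemma~\ref{lem:overgroup}. Choose elements $\gamma_j^{(p)}\in\Lambda$, for $1\leq j\leq n_p$, that are distinct for distinct pairs $(p,j)$. Consider the set of letters
\[ \cL=\{t,y\}\cup\{h_z:z\in\Sigma\}\cup\{e^{(p)}_{zj}:z\in\Sigma,\ 1\leq j\leq n_p,\ p\text{ as above}\}, \]
and abbreviate $\sigma=y\iota y^{-1}$. We omit the superscript $(p)$ from now on. Let $G$ be the quotient of the free product of $P$ and the free group on $\cL$ by the following relations, for all $p$ and $1\leq j,k\leq n_p$:
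\begin{align}
h_z\,e_{zj}&=\gamma_j\,t &&(z\in\Sigma),\tag{R1}\\
e_{zj}^{-1}\,e_{z^{-1}k}&=\phi_{zjk}\,\sigma\,\phi_{z^{-1}kj}^{-1}&&(z\in\{x_1,x_2\}),\tag{R2}\\
\sigma\theta_{1j}\,\sigma\theta_{2j}\,\sigma\theta_{3j}&=1.\tag{R3}
\end{align}
By (R1), $G$ is finitely generated. Since $\sigma^2=1$, taking inverses shows that (R2) holds for all $z\in\Sigma$. We regard $z\in\Sigma$ as the element $h_zh_{z^{-1}}^{-1}$ of $G$, which is consistent with inversion, and we put $H=\langle\Sigma\rangle$.

\begin{lemma}\label{lem:mixing}
Let $\mu_p$ be the law of $\gamma_jtm$, where $j\leq n_p$ and $m\in M_p$ are uniform and independent. Then $\mu_p$ is $\lambda_p$-mixing for $\Sigma$.
\end{lemma}
\begin{proof}
Let $\nu$ be the law of $q\sigma q'$, for independent uniform $q,q'\in M_p$. It is symmetric. For a function $f$ with $\nu$-mean zero, put
\[ f_-(q)=\E_{q'}f(q\sigma q'),\qquad f_+(q')=\E_qf(q\sigma q'). \]
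These functions on $M_p$ have mean zero, and their $L^2$ norms are at most that of $f$.

Take $j$ and $m_1,m_2,m_3\in M_p$ uniform and independent. Put $s_i=m_i^{-1}\sigma\theta_{ij}m_{i+1}$, with indices modulo $3$. Each $s_i$ has law $\nu$, and $s_1s_2s_3=1$ by (R3). For $f,f'$ of mean zero, averaging over $m_i$ and $m_{i+2}$ gives
\[ \E[f(s_i)f'(s_{i+1})]=\E[f_+(\theta_{ij}m_{i+1})\,f'_-(m_{i+1}^{-1})]\leq\lambda_p\|f\|_2\|f'\|_2, \]
because $(\theta_{ij})_j$ is $\lambda_p$-expanding. So $\nu$ is $\lambda_p$-triangular.

Now let $u=\gamma_jtm$ and $u'=\gamma_ktm'$, with $j,k,m,m'$ uniform and independent. By (R1) and (R2),
\[ u^{-1}zu'=m^{-1}e_{zj}^{-1}e_{z^{-1}k}m'=(m^{-1}\phi_{zjk})\,\sigma\,(\phi_{z^{-1}kj}^{-1}m'). \]
This has law $\nu$. For $f$ of mean zero,
\[ \E[f(u^{-1}zu')\mid j,m]=\frac1{n_p}\sum_kf_-(m^{-1}\phi_{zjk}). \]
For each $j$, this function of $m$ has $L^2$ norm at most $\lambda_p\|f\|_2$. Hence $\rho(u^{-1}zu',u)\leq\lambda_p$.
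\end{proof}

\begin{proposition}\label{prop:Hbounded}
Consider an $L$-Lipschitz action of $G$ on an $L^1$ space. If $L\leq2$, then $H$ has bounded orbits. If $L<2$, then $H$ has a fixed point.
\end{proposition}
\begin{proof}
All the measures $\mu_p$ are supported in $\Lambda t\Lambda$, and the set $\Lambda t\Lambda\cdot0$ is bounded by Lemma~\ref{lem:overgroup}. Since $\lambda_p\to0$, Theorem~\ref{thm:endpoint} gives the first claim.

If $L<2$, then for large $p$ Corollary~\ref{cor:fixed} gives a point $v$ fixed by the support of the measure $\nu$ associated with $\mu_p$. Pick $u\in\operatorname{supp}\mu_p$. Then $u^{-1}zu\in\operatorname{supp}\nu$ for all $z\in\Sigma$, so $H$ fixes $u\cdot v$.
\end{proof}

\section{Acylindrical hyperbolicity}\label{sec:acyl}

It remains to show that $H$ is a large subgroup of $G$ in the geometric sense, and then to pass to a quotient in which it is the whole group.

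\subsection{A negatively curved complex}
Each defining relator of $G$ is a cyclic word $a_1c_1\cdots a_mc_m$, with $a_i\in\cL^{\pm1}$ and $c_i\in P$. We realise it by a hyperbolic polygon with sides $a_i$ and corners $c_i$, as follows.
\begin{itemize}
\item For (R1) use $\Delta_1$, with the right angle between $t$ and $h_z$, and the angle $\pi/4$ between $h_z$ and $e_{zj}$.
\item For (R2) use $\Delta_2$, with base $\sigma$.
\item For (R3) use $\Delta_3$.
\end{itemize}
Each side $\sigma=y\iota y^{-1}$ is divided at its midpoint by a corner of angle $\pi$. Note that the length of a side depends only on its letter.

These data define a complex of groups with fundamental group $G$. It has a single vertex, with group $P$, and its edge and face groups are trivial. The link of the vertex in its local development is the metric graph with vertex set $P\times\cL^{\pm1}$ in which each corner $a_ic_ia_{i+1}$ and each $g\in P$ contribute an edge from $(g,a_i^{-1})$ to $(gc_i,a_{i+1})$. The length of this edge is the angle at the corner.

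\begin{lemma}\label{lem:link}
Every cycle in the link has length at least $2\pi$.
\end{lemma}
\begin{proof}
The link is the disjoint union of four subgraphs, according to the second coordinate of a vertex.

\emph{The letters $t$ and $h_z$.} The edges join $(g,t)$ to $(g\gamma_j^{-1},h_z)$ and have length $\pi/2$. The graph is bipartite, and it is simple because the $\gamma_j^{(p)}$ are distinct. So a cycle has at least four edges.

\emph{The letters $h_z^{-1}$ and $e_{zj}$.} Each component consists of two stars, with centres $(g,h_z^{-1})$ and $(g,h_{z^{-1}}^{-1})$ and edges of length $\pi/4$, together with edges of length $3\pi/4$ from leaves of one star to leaves of the other. The graph is simple and bipartite. A cycle has at least four edges, at least two of which have length $3\pi/4$.

\emph{The letter $y^{-1}$.} The edges join $(g,y^{-1})$ to $(g\iota,y^{-1})$ and have length $\pi$. There are no loops.

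\emph{The letters $t^{-1}$, $e_{zj}^{-1}$ and $y$.} This subgraph covers its quotient by $P$. In the quotient, the corners of (R1) form a star centred at $t^{-1}$, and they carry the trivial element of $P$. The remaining edges correspond bijectively to the labels $\phi_{zjk}$ and $\theta_{ij}$, for all $p$. A cycle projects to a closed path without backtracking. Since the star is a tree, this path reads a non-empty reduced word in the labels, and that word is trivial in $P$. By Lemma~\ref{lem:labels}(2) and the normal form in the free product $\Lambda$, the word has length greater than $R$. Each edge has length at least $2\pi/R$, so we are done.
\end{proof}

A complex of groups built from finitely many shapes of hyperbolic polygons and satisfying this link condition is developable, and its simply connected development is a complete CAT$(-1)$ space \cite[Chapter II.5 and Theorem III.$\mathcal C$.4.17]{BH}. Thus $G$ acts isometrically on a complete CAT$(-1)$ complex $X$, freely on its edges, and every vertex link of $X$ is the graph above.

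Recall that a loxodromic element $x$ is \emph{WPD} if, for some point $o$ and every $D>0$, there is $m$ such that only finitely many group elements move both $o$ and $x^mo$ by at most $D$.

\begin{lemma}\label{lem:suitable}
The group $H$ is free of rank two, and $x_1$ is a loxodromic WPD element for the action of $G$ on $X$. No non-trivial finite subgroup of $G$ is normalised by $H$.
\end{lemma}
\begin{proof}
A reduced word in $\Sigma$, written in the letters $h_z$, defines an edge path in $X$. Each turn of this path is between link vertices $(g,h_z^{-1})$ and $(g,h_{z^{-1}}^{-1})$, or between $(g,h_z)$ and $(g,h_{z'})$ with $z\neq z'$. By the description of the link, these are at distance at least $5\pi/4$ and $\pi$ respectively. So the path is a local geodesic, hence a geodesic. Therefore $H$ is free on $x_1,x_2$, and $x_1$ is loxodromic with an axis $\mathcal A$ that is a union of edges.

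Since there are finitely many shapes, there is $\delta>0$ such that every vertex within distance $\delta$ of $\mathcal A$ lies on $\mathcal A$. Fix a vertex $o\in\mathcal A$ and $D>0$. Suppose that $g$ moves both $o$ and $x_1^{2m}o$ by at most $D$, and let $e$ be an edge of $\mathcal A$ at $x_1^mo$. In a CAT$(-1)$ space, long geodesics with $D$-close endpoints are $\delta$-close near their midpoints. So if $m$ is large in terms of $D$ and $\delta$, both endpoints of $ge$ lie on $\mathcal A$, and then $ge\subset\mathcal A$. By convexity of the metric, $ge$ is within distance $D$ of $e$. This leaves finitely many possibilities for $ge$, and hence for $g$. Thus $x_1$ is WPD.

Finally, the fixed set of a finite subgroup normalised by $H$ is non-empty, closed, convex and $x_1$-invariant. It therefore contains an axis of $x_1$ \cite[Proposition II.6.2]{BH}. Axes in a CAT$(-1)$ space are unique, so the subgroup fixes the edges of $\mathcal A$ and is trivial.
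\end{proof}

\subsection{Passing to a quotient}
We use the following results of Osin and Hull.

\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{Osi}}]\label{thm:osin}
If $x\in G$ is a loxodromic WPD element for an action on a hyperbolic space, then $x$ is loxodromic on a hyperbolic Cayley graph of $G$, possibly of infinite valence, on which $G$ acts acylindrically. Any subgroup that contains $x$ and is not virtually cyclic acts non-elementarily on this graph.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{Hul}}]\label{thm:hull}
Let $G$ act acylindrically on a hyperbolic Cayley graph of $G$. Suppose that $H\leq G$ acts non-elementarily and normalises no non-trivial finite subgroup of $G$. Given finitely many elements of $G$, there is an acylindrically hyperbolic quotient of $G$ in which their images lie in the image of $H$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H\leq G$ be the groups of \S\ref{ssec:group}. By Lemma~\ref{lem:suitable} and Theorem~\ref{thm:osin}, they satisfy the hypotheses of Theorem~\ref{thm:hull}. Applying that theorem to a finite generating set of $G$, we get an acylindrically hyperbolic quotient $Q$ of $G$ onto which $H$ surjects. In particular $Q$ is $2$-generated.

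An $L$-Lipschitz action of $Q$ pulls back to an $L$-Lipschitz action of $G$, in which the $H$-orbits are the $Q$-orbits. Both (1) and (2) now follow from Proposition~\ref{prop:Hbounded}.
\end{proof}

\section{Actions of hyperbolic groups}\label{sec:hyp}

\subsection{Random groups}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
For $d<1/2$, the group is non-elementary hyperbolic with probability tending to $1$ \cite{Zuk}. For $d>1/3$, de Laat and de la Salle show, in the proof of \cite[Theorem C]{dLdlS}, that there is $c\in(0,1)$ such that with probability tending to $1$ the link is connected and its non-trivial eigenvalues have modulus at most $m^{-c}$. (They work in the binomial version of the model. As in their paper, a fixed point property transfers from there to the density model because it is inherited by quotients.)

The integer $N=\lfloor c\log m/\log\log m\rfloor$ satisfies $N^{-N}\geq m^{-c}$ for large $m$. So Theorem~\ref{thm:zuk} gives the result with $C=19/c$.
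\end{proof}

\subsection{Undistorted orbits}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
We may assume that the group $G$ is infinite. Let $V$ be the space of $\ell^1$-summable $1$-chains on a locally finite Cayley graph of $G$. By Mineyev \cite[Theorem 10]{Min}, there are $T>0$ and a $G$-equivariant antisymmetric map $q:G\times G\to V$ such that each $q[x,y]$ is a finite chain with boundary $y-x$, and
\[ \|q[x,y]+q[y,z]+q[z,x]\|\leq T\qquad\text{for all }x,y,z\in G. \]
Pairing the boundary of $q[1,g]$ with the word length shows that $\|q[1,g]\|\geq|g|$.

We follow \cite[\S4]{DM}. Put $\eta=\epsilon/T$ and consider the $\ell^1$-sum $V\oplus\ell^1(G\setminus\{1\})$, which is isometric to $\ell^1$. Let $\delta_x$ be the standard basis of the second summand, with the convention $\delta_1=0$. Define
\begin{align*}
\pi(g)(f,0)&=(gf,0),\\
\pi(g)(0,\delta_x)&=\big(\eta\,(q[1,gx]-q[1,g]-q[g,gx]),\ \delta_{gx}-\delta_g\big).
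\end{align*}
Checking on basis vectors gives $\|\pi(g)\|\leq2+\epsilon$.

The vectors $\xi_x=(\eta\,q[1,x],\delta_x)$ satisfy $\pi(g)\xi_x=\xi_{gx}-\xi_g$, and together with $V$ they span a dense subspace. Hence $\pi$ is a representation, and $g\cdot v=\pi(g)v+\xi_g$ is a $(2+\epsilon)$-Lipschitz action. Its orbit maps are Lipschitz, and $\|g\cdot0\|\geq\eta|g|$, so they are quasi-isometric embeddings.
\end{proof}

\end{document}
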